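\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\title{Isometric realizations of smooth $5/2$-cuspidal edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We remove the assumption of real analyticity from the isometric
realization and deformation theorems for $5/2$-cuspidal edges.
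Every $C^\infty$ Kossowski metric with an intrinsic $5/2$-cuspidal
edge is induced by a $C^\infty$ $5/2$-cuspidal edge, and every
$C^\infty$ $5/2$-cuspidal edge with non-vanishing limiting normal
curvature has non-trivial isometric deformations.
The corresponding results hold for ordinary cuspidal edges.
We also show that three features of the analytic theory fail in the
smooth category: the singular image cannot always be prescribed
exactly, the isometric dual need not exist, and some Kossowski
metrics have no realization at all.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the local isometric geometry of
singular surfaces in the Euclidean space $\R^3$.
Maps and metrics are germs at the origin, and are smooth
(that is, $C^\infty$) unless stated otherwise.
A map-germ $(\R^2,0)\to(\R^3,0)$ is a \emph{cuspidal edge}
(respectively, a \emph{$5/2$-cuspidal edge}) if diffeomorphisms of
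the source and the target transform it into $(u,v^2,v^3)$
(respectively, $(u,v^2,v^5)$).
Its first fundamental form is a positive semi-definite metric of a
special kind, called a \emph{Kossowski metric}.
One may ask whether a given Kossowski metric is induced by such a
map, and whether the map can be deformed isometrically.

In the real analytic category these questions are well understood.
Kossowski \cite{K} realized analytic metrics at non-parabolic points.
Naokawa, Umehara and Yamada \cite{NUY} deformed analytic cuspidal
edges whose limiting normal curvature $\kappa_\nu$ is not zero, and
Honda, Naokawa, Umehara and Yamada \cite{HNUY} realized all analytic
Kossowski metrics.
Honda and Saji \cite{HS} characterized the $5/2$-cuspidal edges with
$\kappa_\nu\neq0$ intrinsically. From this they deduced deformation
and realization theorems for analytic $5/2$-cuspidal edges with a
prescribed analytic singular image
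\cite[Theorems 4.7 and 5.7, Corollary 4.9]{HS}.
In \cite{HNSUY}, an \emph{isometric dual} was constructed for such
analytic edges, and the authors asked whether it can be constructed
in the smooth category (problem (3) in the introduction there).
All these general results rest on the Cauchy--Kowalevski theorem.
To our knowledge, smooth results have been limited to special
classes, such as the helicoidal edges of \cite{HHM} and the
symmetric edges of \cite{HNSUY}.

We prove the following, where $K$ denotes the Gaussian curvature.
\begin{itemize}
\item Every smooth Kossowski metric with an intrinsic $5/2$-cuspidal
edge is induced by a smooth $5/2$-cuspidal edge, whatever the value
of $K(0)$. The singular image can be prescribed to any finite order
(Theorem \ref{thm:real}).
\item Two isometric smooth $5/2$-cuspidal edges with
$\kappa_\nu\ne0$ are joined, up to a reflection, by an isometric
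deformation. Each of them has non-trivial isometric deformations
(Theorem \ref{thm:def} and Corollary \ref{cor:def}).
\item Both statements hold for ordinary cuspidal edges and
non-parabolic metrics of type I.
\item The singular image of a $5/2$-cuspidal edge can be prescribed
exactly if $K(0)<0$. This fails if $K(0)>0$, and it fails for
ordinary cuspidal edges (Theorem \ref{thm:image}).
In these two cases the isometric dual need not exist, so the question
of \cite{HNSUY} has a negative answer (Corollary \ref{cor:dual}).
\item There is a smooth Kossowski metric with $K(0)=1$ which is not
induced by any smooth map into $\R^3$ (Theorem \ref{thm:non}).
\end{itemize}
We do not treat deformations with $\kappa_\nu(0)=0$, and we leave
open whether the singular image can be prescribed exactly when
$K(0)=0$.

If $K(0)>0$, one has to solve two elliptic systems, one on each sheet
of the surface, with the \emph{same} Cauchy data along the edge.
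Theorem \ref{thm:non} shows that this can be impossible.
Our main observation is that the condition $K_v(0)\neq0$, which
singles out $5/2$-cuspidal edges, makes the Codazzi equations a
symmetric positive system in the sense of Friedrichs \cite{F} across
the singular curve, regardless of their type.

Symmetric positive systems were applied to isometric embeddings by
Lin \cite{L} and Han \cite{Han}, who obtained embeddings of any
finite smoothness for Riemannian metrics with $K(0)=0$ and
$dK(0)\ne0$. We borrow this strategy, together with the device of
extending a local system to a convenient global domain
(see also \cite{CCSWY}).
To reach $C^\infty$ solutions on a fixed neighborhood, we use a
weight that increases along the bicharacteristics. This is the
positive commutator method from the theory of propagation of
singularities; for microlocal methods in isometric embedding,
see \cite{NM}.

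The plan is as follows.
Section \ref{sec:codazzi} reduces the problem to a first order system.
Section \ref{sec:real} contains the realization and deformation
theorems, and Section \ref{sec:image} deals with prescribed singular
images.
The metric without realizations is constructed in
Section \ref{sec:non}.
The existence theorem used in Section \ref{sec:real} is proved in
Appendix \ref{app}.

\section{Kossowski metrics and the Codazzi equations}
\label{sec:codazzi}

Here we recall the intrinsic criteria for edges, and describe the
realizations of a metric by a system for two unknown functions.

\subsection{Kossowski metrics}
A positive semi-definite metric
$ds^2=g_{11}du^2+2g_{12}du\,dv+g_{22}dv^2$ is a
\emph{Kossowski metric} if two conditions hold.
First, $g_{11}g_{22}-g_{12}^2=\lambda^2$ for a smooth function
$\lambda$ with $d\lambda\neq0$ on $\{\lambda=0\}$.
Second, at each singular point one has $(g_{11})_v=2(g_{12})_u$ and
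$dg_{22}=0$, in coordinates for which $\partial_v$ is null there.
A singular point is of \emph{type} I if the null direction is
transversal to the curve $\{\lambda=0\}$.
Cuspidal edges and $5/2$-cuspidal edges induce metrics of this type.

By \cite[Proposition 2.25]{HHNSUY}, near a point of type I there are
coordinates in which
\begin{equation}\label{eq:metric}
 ds^2=\rho^2du^2+v^2n^2dv^2,\qquad
 \rho(u,0)=n(u,0)=1,\quad \rho_v(u,0)=0,
\end{equation}
with $\rho$ and $n$ smooth. We always use such coordinates, and put
\[
 h=\frac n\rho,\qquad P=-\frac{\rho_v}{vn},\qquad
 \hat K=vK=\frac{P_v-v(n_u/\rho)_u}{\rho n}.
\]
These functions are smooth, and $\kappa_s(u)=P(u,0)$ is the
\emph{singular curvature}.

\begin{definition}[\cite{HNUY,HS}]
A singular point $0$ of type I is \emph{non-parabolic} if
$\hat K(0)\neq0$.
It is an \emph{intrinsic $5/2$-cuspidal edge} if
$\hat K(u,0)\equiv0$, so that $K$ is smooth, and $K_v(0)\neq0$.
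\end{definition}

A \emph{realization} of $ds^2$ is a smooth map-germ $f$ into $\R^3$
whose first fundamental form is $ds^2$.
Since $f_v(u,0)=0$, the vector fields
\[
 \e_1=f_u/\rho,\qquad \e_2=f_v/(vn),\qquad \nu=\e_1\times\e_2
\]
form a smooth orthonormal frame. In particular, $f$ is a frontal.
Along the $u$-axis,
\begin{equation}\label{eq:frenet}
 \e_1'=\kappa_s\e_2+\kappa_\nu\nu,\qquad
 \e_2'=-\kappa_s\e_1+\kappa_t\nu ,
\end{equation}
where $\kappa_\nu$ is the \emph{limiting normal curvature} and
$\kappa_t$ is the \emph{cuspidal torsion}. We fix their signs by
this frame.
The curvature $\kappa$ and the torsion $\tau$ of the
\emph{singular image} $f(u,0)$ satisfy
\begin{equation}\label{eq:tau}
 \kappa^2=\kappa_s^2+\kappa_\nu^2,\qquad
 \tau=\kappa_t+\frac{\kappa_s\kappa_\nu'-\kappa_\nu\kappa_s'}{\kappa^2}.
\end{equation}
Composing $f$ with a reflection changes the signs of
$\kappa_\nu$, $\kappa_t$ and $\tau$.

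\begin{fact}[{\cite{MSUY}; \cite[Corollary 4.5, Lemma 5.4]{HS}}]
\label{fact:crit}
Let $f$ be a smooth realization of \eqref{eq:metric} with
$\kappa_\nu(0)\neq0$.
Then $f$ is a cuspidal edge if and only if $0$ is non-parabolic,
and $f$ is a $5/2$-cuspidal edge if and only if $0$ is an intrinsic
$5/2$-cuspidal edge.
\end{fact}

\subsection{The Codazzi equations}
For a realization $f$, write $\e_3=\nu$ and
$d\e_i=\sum_j\omega_{ij}\e_j$.
The equation $d(df)=0$ says that
\[
 \omega_{12}=P\,du+\frac{vn_u}{\rho}\,dv,\quad
 \omega_{13}=\rho L\,du+vnM\,dv,\quad
 \omega_{23}=\rho M\,du+\hat N\,dv
\]
for smooth functions $L$, $M$, $\hat N$.
On the $u$-axis, $L=\kappa_\nu$ and $M=\kappa_t$.
The Gauss and Codazzi equations are
\begin{align}
 L\hat N&=n(\hat K+vM^2),\label{eq:gauss}\\
 \rho L_v&=vnM_u+2vn_uM+vnPL-P\hat N,\label{eq:cod1}\\
 \rho M_v&=\hat N_u+2vnPM-vn_uL.\label{eq:cod2}
\end{align}

\begin{lemma}\label{lem:system}
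The realizations with $\kappa_\nu(0)\ne0$, taken up to orientation
preserving isometries, correspond bijectively via $p=M/L$, $q=1/L$
to the solutions with $q(0)\neq0$ of
\begin{equation}\label{eq:pq}
\begin{aligned}
 p_v-vhp\,p_u-h\hat Kq\,q_u
 &=h\hat K_uq^2+\frac{n_u}{\rho}\bigl(\hat Kq^2-v(1+p^2)\bigr)\\
 &\qquad+hPp\bigl(\hat Kq^2+v(1+p^2)\bigr),\\
 q_v-vhp\,q_u+vhq\,p_u
 &=-2v\frac{n_u}{\rho}pq+hPq\bigl(\hat Kq^2-v(1-p^2)\bigr).
\end{aligned}
\end{equation}
The realization depends continuously, in the $C^\infty$ topology, on
$(p,q)$ and on its position and frame at $0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:gauss} reads $\hat N=n(\hat Kq+vp^2/q)$.
With this substitution, \eqref{eq:cod1} becomes the second equation
of \eqref{eq:pq}. Using it to eliminate $q_v$, we turn
\eqref{eq:cod2} into the first.
Conversely, a solution of \eqref{eq:pq} defines smooth forms
$\omega_{ij}$ with $d\omega_{ij}=\sum_l\omega_{il}\wedge\omega_{lj}$.
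They integrate to a positively oriented orthonormal frame, unique up
to a rotation. The form $\rho\e_1du+vn\e_2dv$ is closed, and its
primitive is $f$. Both integrations depend continuously on the data.
\end{proof}

Set
\[
 \Gamma(k)=\begin{pmatrix}0&-k\\1&0\end{pmatrix},
 \qquad\text{so that}\quad \Gamma(k)^2=-kI.
\]
In the cases of interest, \eqref{eq:pq} takes the form
\begin{equation}\label{eq:U}
 U_v+\theta\bigl\{(\alpha+\beta\,\Gamma(k))U_u+R\bigr\}=0,
\end{equation}
where $\alpha$, $\beta$, $R$ are smooth functions of $(u,v,U)$, and
$\beta\ne0$ when $q\neq0$. Indeed:
\begin{enumerate}
\item[(I)] if $K$ is smooth, take
$U=(p,q)^T$, $\theta=v$, $k=K$, $\alpha=-hp$ and $\beta=hq$;
\item[(II)] if $0$ is non-parabolic, take
$U=(q,p)^T$, $\theta=1$, $k=v/\hat K$, $\alpha=-vhp$ and
$\beta=-h\hat Kq$.
\end{enumerate}
At an intrinsic $5/2$-cuspidal edge, and at a non-parabolic point,
we have $k_v(0)\neq0$. Replacing $v$ by $-v$ if necessary, we assume
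$k_v(0)>0$ in these cases.

\section{Isometric realizations and deformations}
\label{sec:real}

In this section, $0$ is either an intrinsic $5/2$-cuspidal edge or a
non-parabolic point of type I. We solve \eqref{eq:U} by correcting a
formal solution.

\subsection{Existence of solutions}
Let $\T=\R/2\pi\boldsymbol{Z}$ and $\Omega=\T\times[-1,1]$.
We use norms involving only $u$-derivatives:
\[
 \|W\|_j^2=\int_{-1}^1\|W(\cdot,v)\|_{H^j(\T)}^2\,dv .
\]
The following proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:pde}
For each integer $s\ge6$ and each $C_0>1$, there are $\ep_0,C_1>0$
with the following property.
Let $\theta(v)$, $k(u,v)$, $F(u,v)\in\R^2$ be smooth on $\Omega$.
Let the functions $\alpha$, $\beta$ and the $2\times2$ matrix $B$ be
smooth in $(u,v,W)\in\Omega\times\R^2$. Suppose that
\begin{enumerate}
\item[(a)] $k_v\geq1/C_0$, and $k(u,-1)=-b^2$ for a constant $b>0$;
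\item[(b)] $k,\alpha,\beta,B$ and their derivatives of order at most
$s$ are bounded by $C_0$, and $\beta$ has no zeros;
\item[(c)] $|\theta|\le\ep_0$, $\theta(v)\neq0$ for $v\ne0$, and
$\|F\|_s\le\ep_0$.
\end{enumerate}
Then
\begin{equation}\label{eq:W}
 W_v+\theta\bigl\{(\alpha+\beta\,\Gamma(k))W_u+BW\bigr\}=F
\end{equation}
has a solution $W\in C^\infty(\Omega,\R^2)$ with
$|\partial_u^iW|\le C_1\|F\|_s$ for $0\le i\le s-2$.
If $\alpha,\beta,B,F$ depend smoothly on a parameter $z$ in a closed
Euclidean ball, then $W$ can be chosen to depend continuously on $z$
in $C^\infty(\Omega,\R^2)$.
\end{proposition}

We call a smooth map $U$ with $q(0)\neq0$ a \emph{formal solution} if
the left-hand side of \eqref{eq:U} vanishes to infinite order along
$v=0$.
Given $U(u,0)$, equation \eqref{eq:U} determines all
$\partial_v^jU(u,0)$ recursively.
By Borel's lemma, every smooth family of Cauchy data $U(u,0)$ with
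$q(0)\neq0$ therefore extends to a smooth family of formal solutions.

\begin{lemma}\label{lem:local}
Let $U^z$ be a smooth family of formal solutions on a neighborhood
$\mathcal O$ of $0$, where $z$ ranges over a closed Euclidean ball
$\ZZ$. Let $r$ be a positive integer and $\eta>0$.
Then there are smooth solutions $\tilde U^z$ of \eqref{eq:U} on a
common neighborhood of $0$, continuous in $z$ in the $C^\infty$
topology, such that
\[
 |\partial_u^i(\tilde U^z-U^z)(0)|\le\eta\qquad(0\le i\le r).
\]
Moreover, $\tilde U^z=U^z$ whenever $U^z$ solves \eqref{eq:U} on
$\mathcal O$.
\end{lemma}

\begin{proof}
Substituting $U=U^z+W$ in \eqref{eq:U}, we get an equation of the
form \eqref{eq:W}. Its coefficients are smooth for $z\in\ZZ$ and
small $(u,v,W)$, and $\beta\neq0$. The function $F$ is minus the
left-hand side of \eqref{eq:U} evaluated on $U^z$.
We shall modify the equation away from $(u,v,W)=0$ so that
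Proposition \ref{prop:pde} applies with $s=\max\{6,r+2\}$.

Let $\chi$ be a cut-off function supported in $(-1,1)$ and equal to
$1$ near $0$. For a small $d>0$, take a smooth $2\pi$-periodic
function $\varpi$ with $|\varpi|\le d$ and $\varpi(x)=x$ near $0$.
Extend $\alpha,\beta,B$ to $\Omega\times\R^2$ by applying $\varpi$ to
each of the variables $u,v,W_1,W_2$.
For a small $\delta>0$, replace $F$ by
$F_\delta=\chi(u/\delta)\chi(v/\delta)F$.
As $F$ is flat along $v=0$, every $C^m$-norm of $F_\delta$ is
$O(\delta^N)$ for all $N$, uniformly in $z$.

\emph{Case} (I).
Take a smooth function $\ell(v)$ on $[-1,1]$ with $\ell'>0$,
$\ell(0)=K(0)$, $\ell'(0)=K_v(0)$ and $\ell(-1)<0$.
Replace $k$ by
\[
 \ell(v)+\chi(u/d^2)\chi(v/d)\bigl(K-\ell(v)\bigr).
\]
On the support of the cut-off, $K-\ell=O(d^2)$ and
$(K-\ell)_v=O(d)$. Hence the new $k$ satisfies $k_v>0$ for small $d$,
which we now fix.
Replace $\theta=v$ by $\delta\vartheta(v/\delta)$, where $\vartheta$
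is smooth and bounded, equals the identity near $0$, and vanishes
only at $0$.
Then (a) and (b) hold with $C_0$ independent of $\delta$ and $z$,
and (c) holds for small $\delta$.

\emph{Case} (II).
Here $k=vk_1$, where $k_1=1/\hat K$ and $k_0:=k_1(0)>0$.
Extend $k_1$ to $\Omega$ by means of $\varpi$.
Put $v=\delta y$ and $W=D\tilde W$, where $D=\diag(\sqrt\delta,1)$.
Since $D^{-1}\Gamma(k)D=\sqrt\delta\,\Gamma(k/\delta)$, the equation
becomes
\[
 \tilde W_y+\sqrt\delta\,\Bigl\{
 \bigl(\sqrt\delta\,\alpha+\delta\beta\,\Gamma(yk_1)\bigr)\tilde W_u
 +\sqrt\delta\,D^{-1}BD\,\tilde W\Bigr\}=\delta D^{-1}F_\delta ,
\]
with coefficients evaluated at $(u,\delta y,D\tilde W)$.
Replace $yk_1$ by $y\{k_0+\chi(y)(k_1-k_0)\}$.
This function equals $-k_0$ at $y=-1$, and its $y$-derivative is at
least $k_0/2$ if first $d$ and then $\delta$ are chosen small.
The coefficients inside the braces and their derivatives are bounded
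independently of $\delta$ and $z$.
So (a)--(c) hold on $\T\times\{|y|\le1\}$ for small $\delta$, with
$\theta=\sqrt\delta$.

In both cases we obtain a smooth $W$, continuous in $z$, with
$\partial_u^iW=O(\delta^N)$ for $i\le r$.
For small $\delta$, all the modifications are inactive on a
neighborhood of $0$ independent of $z$, and
$\tilde U^z=U^z+W$ solves \eqref{eq:U} there.
If $F=0$, the estimate in Proposition \ref{prop:pde} gives $W=0$.
\end{proof}

\subsection{Isometric realizations}

\begin{theorem}[Smooth isometric realization]\label{thm:real}
Let $ds^2$ be a smooth Kossowski metric for which $0$ is an intrinsic
$5/2$-cuspidal edge {\rm(}respectively, a non-parabolic point of type
{\rm I)}, and let $r$ be a positive integer.
Then $ds^2$ is the first fundamental form of a smooth $5/2$-cuspidal
edge {\rm(}respectively, cuspidal edge{\rm)} $f$, and the $r$-jets of
$\kappa_\nu$ and $\kappa_t$ at $0$ can be prescribed arbitrarily,
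subject to $\kappa_\nu(0)\neq0$.

In particular, if $\sigma(u)$ is a smooth space curve parametrized by
arclength whose curvature satisfies $\kappa(0)>|\kappa_s(0)|$, then
$f$ can be chosen so that $f(u,0)=\sigma(u)+O(u^{r+1})$.
\end{theorem}

\begin{proof}
Choose smooth functions $\kappa_\nu,\kappa_t$ with the prescribed
jets, and let $U_0(u)$ be the Cauchy data given by
$p=\kappa_t/\kappa_\nu$ and $q=1/\kappa_\nu$.
Let $\ZZ$ be a small closed ball about $0$ in the space of
$\R^2$-valued polynomials in $u$ of degree at most $r$.
Extend $U_0+z$ $(z\in\ZZ)$ to a smooth family $U^z$ of formal
solutions, and apply Lemma \ref{lem:local}.

Let $w(z)$ be the Taylor polynomial of degree $r$ of
$(\tilde U^z-U^z)(u,0)$ at $u=0$.
For small $\eta$, the map $z\mapsto-w(z)$ is a continuous self-map of
$\ZZ$. By Brouwer's theorem, it has a fixed point $z$.
For this $z$, the maps $\tilde U^z(u,0)$ and $U_0(u)$ have the same
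$r$-jet. Lemma \ref{lem:system} gives the realization $f$, and
Fact \ref{fact:crit} identifies its singularity.

For the last assertion, define $\kappa_\nu>0$ and $\kappa_t$ from
$\sigma$ by \eqref{eq:tau}. Then $\sigma$ carries a frame satisfying
\eqref{eq:frenet}, whose coefficients have the same $r$-jets as those
for $f$. It remains to match the positions and frames at $u=0$ by an
isometry.
\end{proof}

\subsection{Isometric deformations}

\begin{theorem}[Smooth isometric deformation]\label{thm:def}
Let $f_0$ and $f_1$ be smooth $5/2$-cuspidal edges
{\rm(}respectively, cuspidal edges{\rm)} with the same first
fundamental form, whose limiting normal curvatures at $0$ are
non-zero and have the same sign.
Then they are joined by a family $f_z$ $(0\le z\le1)$ of smooth
$5/2$-cuspidal edges {\rm(}respectively, cuspidal edges{\rm)}, defined
on a common neighborhood of $0$ and continuous in the $C^\infty$
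topology, such that each $f_z$ has the same first fundamental form as
$f_0$ and has non-vanishing limiting normal curvature.
\end{theorem}

The sign condition can always be arranged by reflecting $f_1$.

\begin{proof}
Let $U^0,U^1$ be the solutions of \eqref{eq:U} given by $f_0,f_1$.
The Cauchy data $(1-z)U^0(u,0)+zU^1(u,0)$ satisfy $q(0)\neq0$, so they
extend to a smooth family $\bar U^z$ of formal solutions.
For $i=0,1$, the difference $U^i-\bar U^i$ is flat along $v=0$. Hence
\[
 U^z=\bar U^z+(1-z)(U^0-\bar U^0)+z(U^1-\bar U^1)
\]
is a family of formal solutions joining $U^0$ to $U^1$.
Lemma \ref{lem:local}, with $\eta$ small, turns it into a continuous
family of solutions with $q\neq0$ and with the same end points.
Join the positions and frames of $f_0$ and $f_1$ at $0$ by a path,
and apply Lemma \ref{lem:system} and Fact \ref{fact:crit}.
\end{proof}

\begin{corollary}\label{cor:def}
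Every smooth $5/2$-cuspidal edge or cuspidal edge $f$ with
$\kappa_\nu(0)\neq0$ has an isometric deformation, within its
singularity type, which contains uncountably many mutually
non-congruent germs.
\end{corollary}

\begin{proof}
By Fact \ref{fact:crit} and Theorem \ref{thm:real}, the metric of $f$
has a realization $f_1$ whose $\kappa_\nu(0)$ is twice that of $f$.
Along the deformation from $f$ to $f_1$, the congruence invariant
$|\kappa_\nu(0)|$ takes every value in an interval.
\end{proof}

\section{Prescribed singular images}\label{sec:image}

We now ask when the finite order contact in Theorem \ref{thm:real}
can be replaced by equality, as it can in the analytic category.

\subsection{Unique continuation}
We need two classical results.

\begin{fact}[\cite{BN}]\label{fact:BN}
Let $w$ be a locally Lipschitz function on a domain in the complex
$\zeta$-plane. Suppose that, locally,
$|w_{\bar\zeta}|\le c|w_\zeta|+C|w|$ almost everywhere, with
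constants $c<1$ and $C$.
If $w$ vanishes on a non-empty open set, then $w\equiv0$.
\end{fact}

This applies to solutions of
\begin{equation}\label{eq:ell}
 W_t+(\alpha+\beta\,\Gamma(k))W_u+BW=0
\end{equation}
with bounded continuous coefficients, when $k>0$ and $\beta$ are
bounded away from zero. Indeed,
\[
 W_{2,u}W_{1,t}-W_{1,u}W_{2,t}
 =\beta(W_{1,u}^2+kW_{2,u}^2)+O(|W||W_u|).
\]
Thus $|DW|^2\le\pm C\det DW+C|W|^2$ with a fixed sign, which gives the
inequality of Fact \ref{fact:BN} for $w=W_1\pm iW_2$.
If $W$ is Lipschitz up to a boundary segment and vanishes there, the
inequality also holds for its extension by zero across that segment.

\begin{fact}[{\cite[Theorems 28.2.3 and 28.3.4]{Ho}}]\label{fact:H}
Let $\mathcal P$ be a scalar second order operator with smooth real
principal symbol $\mathfrak p$, and let $\phi$ be a smooth function
with $\mathfrak p(x_0,d\phi)\ne0$.
Assume that $\{\mathfrak p,\{\mathfrak p,\phi\}\}>0$ at each non-zero
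real covector at $x_0$ where
$\mathfrak p=\{\mathfrak p,\phi\}=0$.
If a smooth $W$ satisfies $|\mathcal PW|\le C(|W|+|\nabla W|)$ and
vanishes where $\phi>\phi(x_0)$, then $W=0$ near $x_0$.
\end{fact}

Here $W$ may be vector-valued, since the underlying Carleman estimate
can be summed over the components.

\begin{lemma}\label{lem:uc}
Suppose that $0$ is non-parabolic, or that $K$ is smooth and
$K(0)>0$. If two realizations with $\kappa_\nu(0)\ne0$ have the same
$\kappa_\nu(u)$ and $\kappa_t(u)$ for $u\le0$, then the same is true
for all small $u$.
\end{lemma}

\begin{proof}
On a small rectangle about $0$, the difference $W$ of the two
solutions of \eqref{eq:U} satisfies a linear system
\[
 W_v+\theta\{(\alpha+\beta\,\Gamma(k))W_u+BW\}=0
\]
with smooth coefficients, and $W(u,0)=0$ for $u\le0$.
It suffices to show that $W=0$ for $v>0$.

In case (I), the variable $t=v^2/2$ transforms the system on $v>0$
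into \eqref{eq:ell}. In particular $W$ is Lipschitz in $(u,t)$, and
Fact \ref{fact:BN} applies.

In case (II), the system shows that $W$ is flat along
$\{u<0,\ v=0\}$. Near a point $x_0$ of this segment, we may thus
replace $W$ by zero on $v<0$ and still have a smooth solution.
Applying $\partial_v+(\alpha-\beta\,\Gamma(k))\partial_u$ to the
system, we obtain $|\mathcal PW|\le C(|W|+|\nabla W|)$, where
\[
 \mathfrak p=(\xi_2+\alpha\xi_1)^2+\beta^2k\xi_1^2 .
\]
Let $\phi=-v$. At $x_0$ we have $k=k_u=0$. So $\mathfrak p=0$ implies
$\xi_2=-\alpha\xi_1$, and then
$\{\mathfrak p,\{\mathfrak p,\phi\}\}=2\beta^2k_v\xi_1^2>0$ for
$\xi\neq0$.
By Fact \ref{fact:H}, $W$ vanishes on an open subset of $\{v>0\}$.
Since $k>0$ on $\{v>0\}$, Fact \ref{fact:BN} completes the proof.
\end{proof}

\subsection{Singular images and isometric duals}

\begin{theorem}\label{thm:image}
Let $ds^2$ be a smooth Kossowski metric of the form \eqref{eq:metric}.
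Let $\sigma(u)$ be a smooth space curve parametrized by arclength,
with $\kappa(0)>|\kappa_s(0)|$.
\begin{enumerate}
\item If $0$ is an intrinsic $5/2$-cuspidal edge and $K(0)<0$, then
exactly two realizations satisfy $f(u,0)=\sigma(u)$.
Both are $5/2$-cuspidal edges.
\item Suppose that $0$ is non-parabolic, or is an intrinsic
$5/2$-cuspidal edge with $K(0)>0$.
Among the infinitely many germs of smooth arclength-parametrized
curves that coincide with $\sigma$ for $u\le0$, at most two are
singular images of realizations.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:tau}, the curve $\sigma$ determines exactly two sets
of Cauchy data, one for each sign of $\kappa_\nu$.
Multiplied by the positive definite matrix $\diag(1,-K)$, the system
\eqref{eq:U} becomes quasilinear symmetric hyperbolic.
Its Cauchy problem on $v=0$ has a unique smooth solution germ
\cite[Chapter 16]{T}.
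Now apply Lemma \ref{lem:system}, Fact \ref{fact:crit} and the
fundamental theorem of space curves.

(2) Suppose that two realizations have singular images equal to
$\sigma$ for $u\le0$, and have $\kappa_\nu(0)$ of the same sign.
By \eqref{eq:tau}, they have the same $\kappa_\nu$ and $\kappa_t$ for
$u\le0$, and by Lemma \ref{lem:uc}, for all small $u$.
So their singular images have the same curvature and torsion, and
hence coincide.
\end{proof}

An \emph{isometric dual} of $f$ has the same first fundamental form
and the same parametrized singular image as $f$, but the opposite
limiting normal curvature (equivalently, the opposite cuspidal angle).
By \cite{HNSUY}, it exists when $f$ is analytic and $\kappa_\nu\ne0$.
By Theorem \ref{thm:image}(1), it also exists for smooth
$5/2$-cuspidal edges with $\kappa_\nu\neq0$ and $K(0)<0$.

\begin{corollary}\label{cor:dual}
Let $f$ be a smooth cuspidal edge, or a smooth $5/2$-cuspidal edge
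with $K(0)>0$, and let $\kappa_\nu(0)\ne0$.
If the torsion $\tau$ of the singular image vanishes for $u\le0$ but
not identically near $0$, then $f$ has no smooth isometric dual.
\end{corollary}

\begin{proof}
The mirror image of a dual would have the same $\kappa_\nu$ as $f$,
and torsion $-\tau$.
By \eqref{eq:tau}, it would have the same $\kappa_t$ as $f$ for
$u\le0$. Then Lemma \ref{lem:uc} and \eqref{eq:tau} give $\tau=-\tau$
near $0$, a contradiction.
\end{proof}

\begin{example}
Let $y(u)=e^{-1/u}$ for $u>0$ and $y(u)=0$ for $u\le0$. The maps
\[
 \Bigl(u,\ y(u)+\frac{v^2}2,\ \frac{u^2}2+v^3\Bigr),\qquad
 \Bigl(u,\ y(u)+\frac{v^2}2,\ \frac{u^2}2+\frac{v^4}8+v^5\Bigr)
\]
are a cuspidal edge and a $5/2$-cuspidal edge with $K(0)=1$,
respectively. For both, $|\kappa_\nu(0)|=1$, and the torsion is a
non-vanishing multiple of $y'''$. So neither has an isometric dual.
\end{example}

Table \ref{table} collects the results obtained so far.

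\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
\hline
 &cuspidal&\multicolumn{3}{c}{$5/2$-cuspidal edge}\\
 &edge&$K(0)<0$&$K(0)=0$&$K(0)>0$\\
\hline
realization and deformation&yes&yes&yes&yes\\
any finite jet of $\sigma$&yes&yes&yes&yes\\
any smooth $\sigma$&no&yes&not decided&no\\
\hline
\end{tabular}
\caption{Smooth edges with $\kappa_\nu\neq0$.}\label{table}
\end{table}

\section{A Kossowski metric without realizations}\label{sec:non}

Every analytic Kossowski metric has a realization
\cite[Theorem A]{HNUY}. We show that, in the smooth category, the
condition $K_v(0)\ne0$ in Theorem \ref{thm:real} cannot be omitted.
Perturbing a metric on a sequence of shrinking discs is an idea of
Pogorelov \cite{P}.
A smooth Riemannian metric without local isometric immersions in
$\R^3$, flat to infinite order at a point, is given in the recent
preprint \cite{O}. Our obstruction is different, since $K$ is positive
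and every regular point has a realizable neighborhood.

\begin{theorem}\label{thm:non}
There is a smooth Kossowski metric with a singular point of type
{\rm I} at $0$, with $K$ smooth and $K(0)=1$, which has no smooth
realization on any neighborhood of $0$.
\end{theorem}

\begin{proof}
In the plane of $x=(u,t)$, let $\Delta_j$ be the closed disc with
center $x_j=(0,2^{-j})$ and radius $r_j=2^{-j-2}$.
These discs are disjoint.
Take a smooth function $\chi_0\ge0$, $\chi_0\not\equiv0$, supported in
the open unit disc, and set
\[
 \varphi(x)=\sum_{j\ge1}\ep_j\,\chi_0\Bigl(\frac{x-x_j}{r_j}\Bigr),
 \qquad \ep_j=\exp(-2^j).
\]
This function is smooth, and flat along $t=0$.
With $t=v^2/2$, define a metric \eqref{eq:metric} by $n=1$ and
\[
 \rho=\cos t+\varphi(u,t)\quad(v\ge0),\qquad
 \rho=\cos t\quad(v\le0).
\]
It is a smooth Kossowski metric with $P=-\rho_t$ and
$K=-\rho_{tt}/\rho$. So $K$ is smooth, and $P=0$, $K=1$ on $v=0$.

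Suppose that it has a realization.
By \eqref{eq:cod1}, $L_v(0)=0$. Differentiating \eqref{eq:gauss} in
$v$, we get $L\hat N_v=1+M^2$ at $0$, so $L(0)\neq0$.
Thus we have a solution $U=(p,q)^T$ of \eqref{eq:pq}.
Put $U^\pm(u,t)=U(u,\pm\sqrt{2t})$ and $W=U^+-U^-$.
Outside the discs, $U^+$ and $U^-$ satisfy the same system in
$(u,t)$, so $W$ satisfies a system \eqref{eq:ell} there.
It is Lipschitz and vanishes on $t=0$.
The complement of the discs in a small rectangle
$\{|u|<d,\ 0<t<d\}$ is connected. By Fact \ref{fact:BN}, $W$ vanishes
on this complement.

For large $j$, define $W_j(y)=r_j^2\ep_j^{-1}W(x_j+r_jy)$ for
$|y|\le1$, and $W_j=0$ elsewhere. This is a smooth map.
On $\Delta_j$, the coefficients of the systems for $U^+$ and $U^-$
differ by $O(\ep_jr_j^{-2})$, except for the term $hK_uq^2$, in which
$K_u=-\varphi_{utt}/\rho+O(\ep_jr_j^{-1})$ on the sheet $v>0$.
Subtracting the two systems, we find
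\[
 \partial_2W_j+A_j\partial_1W_j+r_jB_jW_j=F_j
\]
on the unit disc, where the $B_j$ are uniformly bounded, and
\[
 A_j\to A_\infty=\alpha_0+\beta_0\Gamma(1),\qquad
 F_j\to F_\infty=\bigl(-\beta_0^2\,\partial_1\partial_2^2\chi_0,\ 0\bigr)^T
\]
uniformly. Here $\alpha_0=-p(0)$ and $\beta_0=q(0)\neq0$.

The operator $\mathcal D=\partial_2+A_\infty\partial_1$ is elliptic
with constant coefficients. By the Plancherel and Poincar\'e
inequalities, $\|W_j\|_{H^1}\le C\|\mathcal DW_j\|_{L^2}$.
Hence $W_j$ is bounded in $H^1$, and $\mathcal DW_j\to F_\infty$ in
$L^2$.
Let $\gamma=\alpha_0+i\beta_0$ and $\zeta=y_1-\gamma y_2$.
Since $(1,i)A_\infty=\gamma(1,i)$ and
$(\partial_2+\gamma\partial_1)\zeta=0$, integration by parts gives
$\int\zeta^3(1,i)\mathcal DW_j\,dy=0$. In the limit,
\[
 0=-\beta_0^2\int\zeta^3\,\partial_1\partial_2^2\chi_0\,dy
  =6\beta_0^2\gamma^2\int\chi_0\,dy\neq0,
\]
which is a contradiction.
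\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:pde}}\label{app}

\subsection{Linear estimates}
For $j\geq0$, let $X^j$ be the space of maps $W:\Omega\to\R^2$ with
$|W|_j:=\|W\|_j+\|W_v\|_{j-1}<\infty$ and
\begin{equation}\label{eq:bc}
 W(\cdot,1)\in\R\,(1,0)^T,\qquad W(\cdot,-1)\in\R\,(-b,1)^T.
\end{equation}
Such a map is continuous in $v$ with values in $H^{j-1}(\T)$, and
\begin{equation}\label{eq:sup}
 \sup_v\|W(\cdot,v)\|_{H^{j-1}}\le C|W|_j .
\end{equation}
So \eqref{eq:bc} makes sense. It is preserved by $\partial_u$ and by
real Fourier multipliers in $u$.
We write $(\ ,\ )$ for the inner product of $L^2(\Omega)$, and $C^2_u$
for the Banach space of functions on $\Omega$ that are continuous
together with their first two $u$-derivatives.

Let $k$ and $\theta$ be as in Proposition \ref{prop:pde}. Consider
\[
 \LL W=W_v+\theta(AW_u+BW),\qquad A=\alpha+\beta\,\Gamma(k),
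\]
where for now $\alpha,\beta,B\in C^2_u$ are independent of $W$, and
$\beta$ has no zeros.
For smooth functions $a,c$ on $\Omega$, put
\[
 S=S[a,c]=\begin{pmatrix}a&c\\c&-ka\end{pmatrix},\qquad
 Q_B=-S_v-\theta(SA)_u+\theta(SB+B^TS).
\]
The matrix $SA$ is symmetric. Hence, for $V\in H^1(\Omega)$,
\begin{equation}\label{eq:energy}
 2(SV,\LL V)=(Q_BV,V)+\Bigl[\int_{\T}V^TSV\,du\Bigr]_{v=-1}^{v=1}.
\end{equation}
If $V\in X^1$, then $V^TSV$ equals $aV_1^2$ at $v=1$ and
$-2b(c-ab)V_2^2$ at $v=-1$.
We call $S$ \emph{dissipative} if $a>0$ at $v=1$ and $c>ab$ at
$v=-1$. In that case, the last term of \eqref{eq:energy} is
non-negative on $X^1$.

Fix $\lambda_0=1/(2C_0^2)$, so that $k_v-\lambda_0k\ge1/(2C_0)$.

\begin{lemma}\label{lem:L2}
Suppose that $\alpha,\beta,\alpha_u,\beta_u,B$ are bounded by $C_2$,
and that $\ep_0$ is small in terms of $C_0$ and $C_2$.
Then $\|V\|_0\le C\|\LL V\|_0$ for $V\in X^1$, where $C$ depends only
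on $C_0$.
Moreover, for each $G\in L^2(\Omega)$ there is $W\in X^0$ with
$\LL W=G$.
\end{lemma}

\begin{proof}
Take $a=e^{-\lambda_0v}$ and $c=2\sqrt{C_0}\,e^{\lambda_0}$.
Then $S$ is dissipative, $\det S<0$, and
\[
 Q_B=a\diag(\lambda_0,\,k_v-\lambda_0k)+O(\ep_0)
\]
is uniformly positive definite. The estimate follows from
\eqref{eq:energy}.

Let $\Psi$ be smooth and orthogonal to the lines in \eqref{eq:bc} at
$v=\pm1$, and put $\Phi=S^{-1}\Psi$.
At $v=\pm1$, the vector $\Phi$ is $S$-orthogonal to a line on which
$\pm S$ is positive. Since $S$ has signature $(1,1)$, it follows that
$\pm\Phi^TS\Phi\le0$ there.
For the formal adjoint $\LL^*$, \eqref{eq:energy} gives
\[
 2(\Phi,\LL^*\Psi)
 =(Q_B\Phi,\Phi)-\Bigl[\int_{\T}\Phi^TS\Phi\,du\Bigr]_{-1}^{1}
 \ge(Q_B\Phi,\Phi).
\]
Thus $\|\Psi\|_0\le C\|\LL^*\Psi\|_0$.
By the Hahn--Banach theorem, there is $W\in L^2$ with
$(W,\LL^*\Psi)=(G,\Psi)$ for all such $\Psi$.
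Compactly supported $\Psi$ give $\LL W=G$, and hence
$\|W_v\|_{-1}<\infty$. General $\Psi$ then give \eqref{eq:bc}.
\end{proof}

\subsection{Regularity}
Differentiating the equation $j$ times adds $jA_u$ to $B$.
It is therefore essential that the next lemma requires no smallness
of $\theta B$.

\begin{lemma}\label{lem:reg}
Suppose that
\begin{equation}\label{eq:escape}
 k_v+\theta(\alpha+\beta x)k_u>0
 \quad\text{whenever } x\in\R \text{ and } x^2+k=0.
\end{equation}
If $W\in X^0$ and $\|\LL W\|_1<\infty$, then $W\in X^1$ and
\[
 \|W\|_1\le C(\|\LL W\|_1+\|W\|_0).
\]
The constant is uniform when $(\alpha,\beta,B)$ ranges over a compact
set of such triples in $C^2_u$.
\end{lemma}

\begin{proof}
\emph{Step $1$.}
We find a dissipative $S$ and smooth functions $m_\pm$ such that
\begin{equation}\label{eq:pos}
 Q_{B\pm A_u}+m_\pm\theta\beta\diag(1,k)
 \quad\text{is positive definite on }\Omega .
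\end{equation}

Let $\mu>0$. Since $\cosh\mu x$ and $(\sinh\mu x)/x$ are power series
in $x^2$, there are smooth functions $a>0$ and $c$ on $\R$ with
\[
 c(-x^2)+x\,a(-x^2)=e^{\mu x}\qquad(x\in\R).
\]
The matrix $S^0=S[a(k),c(k)]$ is dissipative, because
$c-ab=e^{-\mu b}$ at $v=-1$.
The null vectors of the form $\diag(1,k)$ are the multiples of
$V=(x,1)^T$ with $x^2=-k$. For such $V$,
\[
 AV=(\alpha+\beta x)V,\qquad S^0V=e^{\mu x}(1,x)^T,\qquad
 V^T\frac{dS^0}{dk}V=-\mu e^{\mu x}.
\]
The last identity follows by differentiating the defining relation of
$a$ and $c$ in $x$.
So, for $B'=B\pm A_u$, the matrix $Q^0=Q_{B'}$ associated with $S^0$
satisfies
\[
 V^TQ^0V=e^{\mu x}\Bigl\{\mu\bigl(k_v+\theta(\alpha+\beta x)k_u\bigr)
 +\theta\,(1,x)(2B'-A_u)V\Bigr\}.
\]
By \eqref{eq:escape} and compactness, we can fix $\mu$ so large that
this is always positive. If $\theta(0)\ne0$, we take $S=S^0$.

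If $\theta(0)=0$, we modify $S^0$ near $v=0$. Put
\[
 S^1=S\bigl[-\partial_v(a(k))-\lambda_0a(k),\ -\partial_v(c(k))\bigr].
\]
On $v=0$ we have
$Q^0-S^1=-S^0_v-S^1=a\diag(\lambda_0,k_v-\lambda_0k)$.
So $Q^0-S^1$ is uniformly positive definite near $v=0$.
For small $\eta>0$, take $\psi(v)$ supported in $|v|\le\eta$ with
\[
 \psi(0)=0,\quad \psi'(0)=1,\quad -\eta\le\psi'\le1,\quad
 |\psi|\le\eta .
\]
The matrix $S=S^0+\psi S^1$ is dissipative, and for it
\[
 Q_{B'}=(1-\psi')Q^0+\psi'(Q^0-S^1)+O(|\psi|).
\]
If $\eta$ is small, this is positive on all non-zero null vectors, and
it is positive definite on $v=0$.

In either case, \eqref{eq:pos} can be achieved at each single point.
Where $\theta=0$, take $m_\pm=0$. Elsewhere $\theta\beta\ne0$, and we
can add any multiple of $\diag(1,k)$, as in Finsler's lemma.
If $k\geq0$, a large multiple will do. If $k<0$, then in a basis of
null vectors $Q_{B'}$ has positive diagonal entries and $\diag(1,k)$
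is off-diagonal, so we can cancel the off-diagonal entries.
Condition \eqref{eq:pos} is open, and convex in $m_\pm$. A partition
of unity therefore gives smooth $m_\pm$.

\emph{Step $2$.}
We show that there is $c_1>0$ such that, for all $Y\in X^1$,
\begin{equation}\label{eq:garding}
 c_1\|Y_u\|_0^2\le(Q_{B\pm A_u}Y_u,Y_u)
 +C\bigl(\|Y\|_0^2+\|\LL Y\|_0^2\bigr).
\end{equation}
With $H=\LL Y-\theta BY=Y_v+\theta AY_u$, we have
\[
 \theta\beta(Y_{1,u}^2+kY_{2,u}^2)
 =Y_{1,u}H_2-Y_{2,u}H_1-(Y_{1,u}Y_{2,v}-Y_{2,u}Y_{1,v}).
\]
The last bracket is the coefficient of $\frac12d\omega$, where
$\omega=Y_1dY_2-Y_2dY_1$.
By \eqref{eq:bc}, $\omega$ restricts to zero on $\partial\Omega$, so
$\int m_\pm\,d\omega=-\int dm_\pm\wedge\omega$.
(For $Y\in X^1$, this is justified by truncating the Fourier series
in $u$.)
Since $\|Y_v\|_0\le\|\LL Y\|_0+C\|Y\|_1$, we get
\[
 \Bigl|\int_\Omega m_\pm\theta\beta(Y_{1,u}^2+kY_{2,u}^2)\Bigr|
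 \le C(\|Y\|_0+\|\LL Y\|_0)(\|Y\|_1+\|\LL Y\|_0).
\]
Together with \eqref{eq:pos}, this proves \eqref{eq:garding}.

\emph{Step $3$.}
For $0<\ep\le1$, put
\[
 J=(1-\ep^2\partial_u^2)^{-1},\qquad T_+=J^{1/2},\qquad
 T_-=(1-J)^{1/2}.
\]
The symbols of $T_\pm$ are bounded by $1$ and have Lipschitz constant
at most $\ep$.
Expanding a function $\phi$ in a Fourier series in $u$, we see that
the commutator $[T_\pm,\phi]$ has operator norm $O(\ep)$ on $L^2$ if
$\phi\in C^2_u$. By approximation, its norm is $o(1)$ as $\ep\to0$ if
$\phi$ is merely continuous.

Let $G=\LL W$, $Z=JW\in X^2$ and $V=Z_u\in X^1$.
The operator $\ep\partial_uJ$ has norm at most $1$, so
$\ep\|V\|_0\le\|W\|_0$.
Applying $J\LL$ to $W=Z-\ep^2Z_{uu}$, we obtain
\[
 \LL Z=JG-\ep^2\theta J\bigl\{2(A_uV)_u+(2B_u-A_{uu})V+B_{uu}Z\bigr\}.
\]
Hence $\|\LL Z\|_0\le C(\|G\|_0+\|W\|_0)$.
By the commutator bound, the same estimate holds for
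$\|\LL T_\pm Z\|_0$.
Differentiating the formula for $\LL Z$, and using
$-\ep^2\partial_u^2J=T_-^2$, we get
\[
 \LL V+\theta A_uV-2\theta\,T_-^2(A_uV)=G',\qquad
 \|G'\|_0\le C(\|G\|_1+\|W\|_0).
\]
Since $S$ is dissipative, \eqref{eq:energy} with $B+A_u$ in place of
$B$ gives
\[
 (Q_{B+A_u}V,V)-4\bigl(\theta SV,T_-^2(A_uV)\bigr)\le2(SV,G').
\]
Now $T_+^2+T_-^2=1$, and
$Q_{B+A_u}-2\theta(SA_u+A_u^TS)=Q_{B-A_u}$.
So the left-hand side equals
\[
 (Q_{B+A_u}T_+V,T_+V)+(Q_{B-A_u}T_-V,T_-V)+o(1)\|V\|_0^2 .
\]
Apply \eqref{eq:garding} to $Y=T_\pm Z$, and add the two inequalities.
As $\|T_+V\|_0^2+\|T_-V\|_0^2=\|V\|_0^2$, we find
$\|V\|_0\le C(\|G\|_1+\|W\|_0)$ for all small $\ep$.
Letting $\ep\to0$, we obtain the desired bound for $W_u$.
The equation then gives $W_v\in L^2$.

The same $S$ and $m_\pm$ satisfy \eqref{eq:pos} for all nearby
triples $(\alpha,\beta,B)$. This proves the uniformity.
\end{proof}

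\subsection{The nonlinear problem}
\begin{proof}[Proof of Proposition \ref{prop:pde}]
By (a) and (b), condition \eqref{eq:escape} holds for all values of
$\alpha$ and $\beta$ once $\ep_0$ is small.
Until the solution in $X^s$ has been constructed, constants depend
only on $s$ and $C_0$.

\emph{Existence.}
Let $\tilde W\in X^s$ be smooth with $|\tilde W|_s\le1$, and let
$\LL$ have the coefficients $\alpha,\beta,B$ evaluated at $\tilde W$.
By \eqref{eq:sup}, Lemma \ref{lem:L2} applies with a fixed $C_2$, and
gives $W\in X^0$ with $\LL W=F$.
Applying Lemma \ref{lem:reg} successively to $\partial_u^jW$, with
$B+jA_u$ in place of $B$, we see that $W\in X^j$ for all $j$.
By the equation, $W$ is smooth.

For $j\le s$ and fixed $v$, Moser's commutator and composition
inequalities \cite[Chapter 13, Section 3]{T} bound the
$L^2(\T)$-norm of $[\partial_u^j,A]W_u+[\partial_u^j,B]W$ by
\[
 C\bigl\{\|W\|_{H^s}+\|W\|_{C^1}(1+\|\tilde W\|_{H^s})\bigr\}.
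\]
By \eqref{eq:sup}, its $L^2(\Omega)$-norm is at most $C|W|_s$.
Lemma \ref{lem:L2}, applied to $\partial_u^jW$, now yields
$\|W\|_s\le C\|F\|_s+C\ep_0|W|_s$.
The equation yields $\|W_v\|_{s-1}\le\|F\|_s+C\ep_0\|W\|_s$.
For small $\ep_0$, therefore,
\begin{equation}\label{eq:bound}
 |W|_s\le C\|F\|_s\le1 .
\end{equation}

If $W,W'$ correspond to $\tilde W,\tilde W'$, then subtracting the
equations and using Lemma \ref{lem:L2} and \eqref{eq:sup} gives
\[
 \|W-W'\|_0\le C\ep_0\|\tilde W-\tilde W'\|_0
 \le\tfrac12\|\tilde W-\tilde W'\|_0 .
\]
So the iteration starting from $0$ converges in $L^2$ and is bounded
in $X^s$. By interpolation it converges in $\|\cdot\|_{s-1}$, and its
limit $W\in X^s$ satisfies \eqref{eq:W} and \eqref{eq:bound}.
The required bound on $\partial_u^iW$ follows from \eqref{eq:sup}.

\emph{Smoothness.}
Suppose that $W\in X^j$ for some $j\ge s$.
By \eqref{eq:sup}, its $u$-derivatives of order at most $j-2$ are
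continuous. The map $Y=\partial_u^jW\in X^0$ satisfies
\[
 Y_v+\theta(AY_u+B_jY)=G_j ,
\]
where $A$ is evaluated at $W$, and $B_j$ is a smooth function of
$(u,v,W,W_u)$. Thus $A,B_j\in C^2_u$.
The map $G_j-\partial_u^jF$ is a finite sum of terms, each a smooth
function of $(u,v,W)$ times a product of $u$-derivatives of $W$.
These derivatives have individual orders at most $j-1$, and total
order at most $j+1$.
After one more differentiation, each product has one factor of order
at most $j$, while the others have order at most $(j+2)/2\le j-2$ and
are bounded. Hence $\|G_j\|_1<\infty$, and Lemma \ref{lem:reg} gives
$W\in X^{j+1}$.
By induction and \eqref{eq:W}, $W\in C^\infty(\Omega)$.

\emph{Parameters.}
Subtracting the equations for $z$ and $z'$ as above, we get
$\|W^z-W^{z'}\|_0\le C|z-z'|$.
By \eqref{eq:bound}, \eqref{eq:sup} and interpolation,
$z\mapsto W^z$ is continuous with values in
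$C([-1,1];H^{s-2}(\T))$, and $H^{s-2}(\T)\subset C^3(\T)$.
For each $j$, the triples $(\alpha,\beta,B_j)$ evaluated at $W^z$
therefore form a compact subset of $C^2_u$.
So the preceding induction bounds $W^z$ in every $X^j$ uniformly in
$z$, and \eqref{eq:W} then bounds it in every $C^m(\Omega)$.
Together with continuity in $L^2$, this gives continuity in
$C^\infty(\Omega)$.
\end{proof}

\end{document}
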